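\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\sm}{\mathrm{SMW}}
\newcommand{\sa}{\mathrm{SAW}}
\newcommand{\sd}{\mathrm{SD}}
\newcommand{\mph}{\mathrm{MPH}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{The Exact Price of Complementarity:\\ Tight Bounds for Supermodular and Superadditive Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Teng and Zhang bounded the price of anarchy (PoA) of simultaneous first-price auctions by $O(d\log m)$ for $m$ items and valuations of superadditive width $d$, and asked whether $O(d)$ is possible. We show that, for coarse correlated equilibria and every $d\ge3$, the PoA is exactly
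\[
\rho_d=\frac{1}{1-d\ln(1+1/d)}=2d+\frac43-o(1).
\]
For $d=1,2$ it lies between $\rho_d$ and $4d+2$. For supermodular width $d$ it is exactly $\rho_d$ for every $d\ge1$; the earlier bound was $O(d^2\log m)$ and assumed superadditivity. Our lower bound uses single-minded bidders, so it also closes a factor-two gap for the MPH hierarchy.

For Single-bid Auction, the other half of their question, the answer is negative. If bidders buy utility-maximizing bundles, the PoA is $\Omega(\sqrt m)$ already for XOS valuations, contrary to the published logarithmic bounds. Excluding each bidder with probability $1/2$ repairs the auction, and gives the tight order $d+\log m/\log\log m$ for superadditive width $d$.

Finally, we prove that the known ratio $1-e^{-1/(d+1)}$ for cardinality-constrained maximization at supermodular width $d$ is optimal in the value oracle model.
\end{abstract}

\section{Introduction}

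Let $X=[m]$ be a set of items. All set functions $f:2^X\to\R$ in this paper are monotone and satisfy $f(\emptyset)=0$. We write $f(S\mid T)=f(S\cup T)-f(T)$, and $x(S)=\sum_{e\in S}x_e$ for a vector $x\in\R^X$.

For submodular and subadditive functions, the best possible guarantees of greedy algorithms and of item auctions are known constants. Chen, Teng and Zhang~\cite{CTZ} placed these two classes at the bottom of two hierarchies, and gave guarantees that degrade with the level $d$. Their upper and lower bounds do not meet, and for auctions the gaps grow with $m$. We study the exact dependence on $d$. Throughout, $D=d+1$.

\subsection{Two Widths of Complementarity}

We use the following descriptions of the hierarchies. They are equivalent to the original definitions by \cite[Theorems 1 and 2]{CTZ}.

\begin{definition}[Supermodular Width]
A function $f$ is in $\sm\text{-}d$ if for all $S\subseteq T$ and $v\notin T$ there is $U\subseteq T$ with $|U|\le d$ and $f(v\mid T)\le f(v\mid S\cup U)$.
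\end{definition}

\begin{definition}[Superadditive Width]
A function $f$ is in $\sa\text{-}d$ if for all disjoint $S,T$ there is $U\subseteq T$ with $|U|\le d$ and $f(S\mid T)\le f(S\mid U)$.
\end{definition}

For a class $\mathcal F$, let $\max(\mathcal F)$ consist of the pointwise maxima of finitely many members of $\mathcal F$. The XOS functions are the maxima of additive functions. The class $\mph\text{-}D$ of \cite{FFIILS} consists of the maxima of functions $S\mapsto\sum_{B\subseteq S,\,|B|\le D}h(B)$ with $h\ge0$. A bidder is \emph{single-minded} on $B$ if she has one fixed value for the supersets of $B$ and value zero for all other sets. If $|B|\le D$, her valuation lies in $\sm\text{-}d$, $\sa\text{-}d$ and $\mph\text{-}D$.

\subsection{Our Results and Related Work}

\subsubsection{Efficiency of Simultaneous Auctions}

In the Simultaneous Item First Price Auction (SIA), every item goes to its highest bidder, who pays her bid. The PoA of a class of valuations is the supremum, over all instances and equilibria, of the optimal welfare divided by the expected equilibrium welfare. As in \cite{CTZ}, the equilibria are coarse correlated unless we say otherwise.

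The bounds of \cite{CTZ} are $O(d\log m)$ for $\max(\sa\text{-}d)$ and $O(d^2\log m)$ for maxima of superadditive members of $\sm\text{-}d$. Their lower bound, $d+1/(d+1)$, comes from a projective-plane example of \cite{FFIILS}. They ask whether the first bound can be lowered to $O(d)$. For $d\ge1$ let
\[
\rho_d=\frac1{1-d\ln(1+1/d)} .
\]
The standard Pad\'e bounds $\frac{3x(2+x)}{6+6x+x^2}\le\ln(1+x)\le\frac{x(6+x)}{6+4x}$ for $x\ge0$ give
\begin{equation}\label{eq:rho}
2d+\frac{4d+1}{3d+1}\le\rho_d\le2d+\frac43 .
\end{equation}

\begin{theorem}[Main Theorem]\label{thm:sia}
Let $d\ge1$.
\begin{enumerate}
\item[(a)] For $\max(\sa\text{-}d)$, the PoA of SIA is at most $4d+2$. If $d\ge3$, it is at most $\rho_d$.
\item[(b)] For $\max(\sm\text{-}d)$ and for $\mph\text{-}(d+1)$, it is at most $\rho_d$.
\item[(c)] For single-minded bidders with bundles of size $d+1$, it is at least $\rho_d$, even for correlated equilibria.
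\end{enumerate}
The upper bounds also hold for Bayes--Nash equilibria with independent valuations.
\end{theorem}

So the PoA equals $\rho_d$ in all these cases, except possibly for $\max(\sa\text{-}1)$ and $\max(\sa\text{-}2)$.

For MPH, Feige et al.~\cite{FFIILS} state the upper bound $2(d+1)$. We recall that the sharper expression $\rho_d$ also arises in their analysis, and for MPH we claim only part (c) as new.

\subsubsection{Efficiency of Single-bid Auction}

In Single-bid Auction \cite{DMSW}, every bidder submits one number. The bidders are visited in decreasing order of their bids. Each buys a utility-maximizing set of the unsold items and pays her bid per item; this is the model of \cite[Section 2]{FFMR} and \cite{BMW}. The published PoA bounds are $O(\log m)$ for subadditive valuations \cite{DMSW} and $O(d\log m)$ for $\max(\sa\text{-}d)$ \cite{CTZ}. In this model they cannot hold.

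\begin{theorem}\label{thm:counter}
Single-bid Auction has instances with XOS valuations in which a pure Nash equilibrium obtains an $O(1/\sqrt m)$ fraction of the optimal welfare.
\end{theorem}

Section~\ref{sec:single} identifies the step of the earlier analysis that fails. It also gives a repair that keeps the same bids and the same purchasing rule. In the \emph{thinned} auction, once the bids are in, each bidder is excluded independently with probability $1/2$.

\begin{theorem}\label{thm:thinned}
The PoA of the thinned Single-bid Auction is
\[
O\Big(D+\frac{\log m}{\log\log m}\Big)\ \text{ for }\max(\sa\text{-}d),
\qquad
O\Big(D+\frac{\log m}{\log(2+(\log m)/D)}\Big)\ \text{ for }\max(\sm\text{-}d).
\]
For $m\ge D$, each class has instances in which every coarse correlated equilibrium loses a factor of the stated order.
\end{theorem}

\subsubsection{Limits of Approximation}

For $\sm\text{-}d$, the batched greedy algorithms of \cite{CTZ} achieve $1-e^{-1/D}$ for maximization under a cardinality constraint and $1/(D+1)$ for welfare maximization. They extend algorithms for the supermodular degree \cite{FeldmanIzsak,FeigeIzsak}. The hardness results of \cite{CTZ} rule out ratios above $1/D$. We lower this threshold, which settles the first problem.

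\begin{theorem}\label{thm:max}
Fix $d\ge0$ and $\varepsilon>0$. A randomized algorithm that, with probability at least $1/2$, achieves the ratio $1-e^{-1/D}+\varepsilon$ for cardinality-constrained maximization over $\sm\text{-}d$ needs $2^{\Omega(m)}$ value queries for infinitely many $m$. The same holds for welfare maximization.
\end{theorem}

\begin{table}[t]
\centering
\small
\begin{tabular}{|l|c|c|}
\hline
 & Earlier bounds & This paper\\
\hline
SIA, $\sa\text{-}d$ & $\Omega(d)$ and $O(d\log m)$ & exactly $\rho_d$ for $d\ge3$\\
SIA, $\sm\text{-}d$ & $O(d^2\log m)$, if superadditive & exactly $\rho_d$\\
SIA, $\mph\text{-}(d+1)$ & between about $d$ and about $2d$ & exactly $\rho_d$\\
Single-bid, $\sa\text{-}d$ & $O(d\log m)$ stated & $\Omega(\sqrt m)$\\
Thinned single-bid, $\sa\text{-}d$ & --- & $\Theta(d+\log m/\log\log m)$\\
\hline
Constrained maximization, $\sm\text{-}d$ & in $[1-e^{-1/D},\,1/D]$ & exactly $1-e^{-1/D}$\\
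Welfare maximization, $\sm\text{-}d$ & in $[1/(D+1),\,1/D]$ & at most $1-e^{-1/D}$\\
\hline
\end{tabular}
\caption{Summary for $d\ge1$. In the auction rows, each class is closed under maxima.}
\end{table}

\subsubsection{Other Related Work}

\paragraph{Simultaneous auctions.}
At $d=0$, the PoA of SIA is $e/(e-1)$ for XOS valuations \cite{ST} and $2$ for subadditive valuations \cite{FFGL}; both bounds are tight \cite{CKST}. The idea of bidding independent copies of the price vector is due to Feldman, Fu, Gravin and Lucier~\cite{FFGL}, and was extended to complements in \cite{FFIILS}. Our lower bound develops the examples of \cite{HKMN,FFIILS}, in which a random winning bundle blocks all other bundles. We replace their finite geometries by Baranyai's theorem, and we arrange for the winners to keep no utility.

\paragraph{Uniform prices.}
Lower bounds of order $\log m/\log\log m$ for one price per bidder appear in \cite{DMSW,BMW}, and ours uses similar geometric scales. Upper bounds of this order are known for prophet inequalities, where Zhang~\cite{Zhang} also treats approximately subadditive agents.

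\paragraph{Query lower bounds.}
Theorem~\ref{thm:max} uses the hidden-set method of \cite{NW,MSV}. The device of rewarding only every $D$-th item comes from \cite{CTZ}.

\section{Structure of Functions of Small Width}

\subsection{Loss Certificates}

Our analysis of SIA rests on a linear bound for the value lost when some items are missing.

\begin{definition}[Loss Certificate]
A \emph{certificate} for $f$ on $S$ is a vector $\pi\in\R_{\ge0}^S$ such that $\pi(S)\le Df(S)$ and $f(S\setminus L)\ge f(S)-\pi(L)$ for all $L\subseteq S$.
\end{definition}

\begin{lemma}\label{lem:smwcert}
Every function in $\sm\text{-}d$ or in $\mph\text{-}D$ has a certificate on every set.
\end{lemma}

\begin{proof}
Let $f\in\sm\text{-}d$. We partition $S$ greedily, starting from $S_0=\emptyset$. Choose a nonempty $B_i\subseteq S\setminus S_{i-1}$ of size at most $D$ that maximizes $g_i=f(B_i\mid S_{i-1})$, and put $S_i=S_{i-1}\cup B_i$. Let $\pi_e=g_i$ for $e\in B_i$. Then $\pi(S)\le D\sum_ig_i=Df(S)$.

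Delete the items of $L$ one by one, later batches first. When $e\in B_i$ is deleted, the remaining set $T$ still contains $S_{i-1}$. Hence for some $U\subseteq T$ with $|U|\le d$,
\[
f(e\mid T)\le f(e\mid S_{i-1}\cup U)\le f(U\cup\{e\}\mid S_{i-1})\le g_i .
\]
Summing over $e\in L$ proves the claim. For $\mph\text{-}D$, take the weights $h$ that attain the maximum at $S$, and put $\pi_e=\sum_{B\subseteq S,\,B\ni e}h(B)$.
\end{proof}

For $f\in\sa\text{-}d$, the definition and monotonicity give the following \emph{splitting inequality}. For all $W\subseteq S$ there is $U\subseteq W$ with $|U|\le d$ and
\begin{equation}\label{eq:split}
f(S)\le f(W)+f\big((S\setminus W)\cup U\big).
\end{equation}
Such functions need not have certificates on large sets. They do have them once the items are grouped into $2D$ parts.

\begin{lemma}\label{lem:sawcert}
Let $f\in\sa\text{-}d$, and let $P_1,\dots,P_{2D}$ partition $S$, with empty parts allowed. There are $\pi_1,\dots,\pi_{2D}\ge0$ with sum $Df(S)$ such that
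\[
f\Big(S\setminus\bigcup_{i\in I}P_i\Big)\ge f(S)-\sum_{i\in I}\pi_i\qquad\text{for all }I\subseteq[2D].
\]
In particular, $\sum_if(S\setminus P_i)\ge Df(S)$, and $f$ has a certificate on every set of size at most $2D$.
\end{lemma}

\begin{proof}
Let $V=f(S)$ and $a=\min_if(S\setminus P_i)$. If $a\ge V/2$, take $\pi_i=V/2$ for all $i$.

Otherwise, suppose the minimum is attained at $i=1$, and apply \eqref{eq:split} with $W=S\setminus P_1$. The set $P_1\cup U$ has value at least $V-a$ and meets at most $D$ parts. Choose a set $C$ of exactly $D$ indices whose parts cover it. Put $\pi_i=V-a$ for $i\in C$ and $\pi_i=a$ for $i\notin C$. Now let $I$ be nonempty.
\begin{itemize}
\item If $I\cap C=\emptyset$, then $P_1\cup U$ survives, so the loss is at most $a$.
\item If $I$ is a single index in $C$, then the loss is at most $V-a$ by the choice of $a$.
\item In every other case $\sum_{i\in I}\pi_i\ge V$.\qedhere
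\end{itemize}
\end{proof}

\subsection{Small Sets that Realize a Margin}

The next lemma is used for Single-bid Auction.

\begin{lemma}\label{lem:witness}
Let $Z$ and $A$ be disjoint. There is $T\subseteq Z\cup A$ with $f(T)\ge f(Z\mid A)$, such that $|T|\le|Z|+d$ if $f\in\sa\text{-}d$, and $|T|\le D|Z|$ if $f\in\sm\text{-}d$.
\end{lemma}

\begin{proof}
The first case follows from \eqref{eq:split}. For the second, list $Z$ as $z_1,z_2,\dots$, and let $A_i=A\cup\{z_1,\dots,z_i\}$ and $T_0=\emptyset$. Given $T_{i-1}\subseteq A_{i-1}$, choose $U_i\subseteq A_{i-1}$ with $|U_i|\le d$ and $f(z_i\mid A_{i-1})\le f(z_i\mid T_{i-1}\cup U_i)$. Put $T_i=T_{i-1}\cup U_i\cup\{z_i\}$. Then $f(z_i\mid A_{i-1})\le f(T_i)-f(T_{i-1})$. Sum over $i$ and take $T=T_{|Z|}$.
\end{proof}

\section{Tight Hardness for Classic Maximization}

Constrained maximization asks for a set of size at most $k$ that maximizes $f$. Welfare maximization asks for disjoint sets $X_1,\dots,X_n$ that maximize $\sum_if_i(X_i)$. One family of functions is hard for both.

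\subsection{The Hard Functions}

Let $\delta\in(0,1)$, and let $k\ge2$ and $s=\delta k$ be integers. For integers $j\ge0$ put
\[
\phi(j)=\big((1-1/k)^j-\delta\big)^+,\qquad
\Delta(j)=\phi(j)-\phi(j+1)=\min\big\{\phi(j),\,(1-1/k)^j/k\big\}.
\]
Both functions are nonincreasing, and $\Delta(j)\ge\phi(j)/k$. For a hidden set $R$ of size $k$, define
\[
z(S)=(|S\cap R|-s)^+,\qquad y(S)=|S|-z(S),\qquad j(S)=\lfloor y(S)/D\rfloor,
\]
\[
f_R(S)=\phi(0)-\big(1-z(S)/k\big)\,\phi(j(S)).
\]

\begin{lemma}
The function $f_R$ is normalized and monotone, and it lies in $\sm\text{-}d$.
\end{lemma}

\begin{proof}
Call $v\notin S$ \emph{special for $S$} if $v\in R$ and $|S\cap R|\ge s$. Adding a special item raises $z$ by one, and adding any other item raises $y$ by one. So
\[
f_R(v\mid S)=
\begin{cases}
\phi(j(S))/k&\text{if $v$ is special for $S$},\\
(1-z(S)/k)\,\Delta(j(S))&\text{if $v$ is not special and $y(S)\equiv d \pmod D$},\\
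0&\text{otherwise.}
\end{cases}
\]
Thus $f_R$ is monotone, and clearly $f_R(\emptyset)=0$. Let $S\subseteq T$ and $v\notin T$, with $f_R(v\mid T)>0$. We add at most $d$ items of $T$ to $S$ and reach a set $S'$ with $f_R(v\mid S')\ge f_R(v\mid T)$. Note that $z$ and $j$ are monotone.

\emph{Case 1: $v$ is not special for $T$.} Then $y(T)\equiv d$, and $v$ is not special for any subset of $T$. Since $y(S)=|S\setminus R|+\min\{|S\cap R|,s\}$, every $S'\subseteq T$ with $y(S')<y(T)$ can be extended by an item of $T$ that raises $y$ by one. After at most $d$ such steps we have $y(S')\equiv d$. The second line of the formula gives the claim.

\emph{Case 2: $v$ is special for $T$.} Add items of $T\cap R$ until $v$ is special for $S'$ or $y(S')\equiv d$. Each step raises $y$ by one, so there are at most $d$ steps. If $v$ is special for $S'$, its margin is $\phi(j(S'))/k$. Otherwise $z(S')=0$, and its margin is $\Delta(j(S'))\ge\phi(j(S'))/k$. In both cases the margin is at least $\phi(j(T))/k=f_R(v\mid T)$.
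\end{proof}

\subsection{Constrained and Welfare Maximization}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Fix a small rational $\delta$ and let $K=k+Dk\lceil\ln(1/\delta)\rceil$. Let $m=nk$, where $n$ is a constant so large that $(K/m)^\delta\le1/4$. Define
\[
f_0(S)=\phi(0)-\phi(\lfloor|S|/D\rfloor)\ \le\ \psi(|S|),\qquad\text{where }\psi(x)=1-(1-1/k)^{x/D}.
\]
If $|S\cap R|\le s$, then $f_R(S)=f_0(S)$. If $|S|\ge K$, then both values equal $\phi(0)$. So for a fixed $S$ and a uniformly random $R$,
\[
\Pr[f_R(S)\ne f_0(S)]\le\binom ks(K/m)^s\le2^{-k}.
\]

For constrained maximization, use $f_R$ with budget $k$. For welfare maximization, use $f_{R_1},\dots,f_{R_n}$, where $R_1,\dots,R_n$ is a random partition of $X$ into sets of size $k$. Since $f_R(R)\ge(1-\delta)^2$, the optima are at least $(1-\delta)^2$ and $n(1-\delta)^2$.

Fix the random bits of an algorithm that makes at most $2^{k/2}$ queries, and run it with the answers of $f_0$. With probability at least $1-(2^{k/2}+n)2^{-k}$, the true functions agree with $f_0$ on all queries and on the output sets. In that event the true run is the same, and its value is at most $\psi(k)$ or, by concavity, $n\psi(k)$. Finally, $\psi(k)\to1-e^{-1/D}$ as $k\to\infty$, and $\delta$ can be taken arbitrarily small.
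\end{proof}

\section{Efficiency of Simple Auctions}

\subsection{Background: Reduction to One Bidder}

In a coarse correlated equilibrium, no bidder gains in expectation by switching to a bid that is independent of the equilibrium play. In a correlated equilibrium, she does not gain even if the switch may depend on her own recommended bid.

\begin{definition}[Price Environment]
A \emph{price environment} for $f$ consists of a number $u\ge0$ and a random vector $p\in\R_{\ge0}^X$ whose coordinates are atomless and have finite means $r_e=\E p_e$. We require that every random bid vector $b\ge0$ independent of $p$ satisfies
\[
\E[f(W)-b(W)]\le u,\qquad\text{where }W=\{e:b_e>p_e\}.
\]
\end{definition}

The following reduction is standard; compare \cite{FFGL,ST}.

\begin{lemma}\label{lem:reduce}
Suppose that $f(S)\le\alpha\,(u+r(S))$ for every $f\in\mathcal F$, every price environment for $f$, and every $S$. Then SIA with valuations in $\max(\mathcal F)$ has PoA at most $\alpha$, for both coarse correlated and Bayes--Nash equilibria.
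\end{lemma}

\begin{proof}
Fix an equilibrium. Let $u_i$ be the expected utility of bidder $i$, and let $\bar p_e$ be the expected price of item $e$. The expected welfare is $\sum_iu_i+\bar p(X)$.

Let $q_e$ be the highest bid on $e$ among the bidders other than $i$. Put $p=q+\xi$, where the $\xi_e$ are independent and uniform on $(0,\eta)$. Given a bid distribution, bidder $i$ can draw $b$ and $\xi$ herself and submit $(b-\xi)^+$. She then wins all of $W$, and almost surely pays at most $b(W)$. So $(u_i,p)$ is a price environment for $f_i$, and therefore for every $g\le f_i$.

Given $S$, choose $g\in\mathcal F$ with $g\le f_i$ and $g(S)=f_i(S)$. Letting $\eta\to0$, we obtain $f_i(S)\le\alpha(u_i+\bar p(S))$. Now sum over the bundles of an optimal allocation.

In the Bayesian case, let $u_i$ be the expected utility given $f_i$. The law of $q$ does not depend on $f_i$, so the same inequality holds for every $S$. Apply it to the optimal bundles of the realized profile and take expectations.
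\end{proof}

In the next two subsections we fix a price environment and an integer $d\ge1$, and we write $\rho=\rho_d$. Let $Q_e$ be the quantile function of $p_e$. We split its mean as $r_e=w_e+c_e$, where
\[
w_e=\int_0^{d/D}Q_e(z)\,dz,\qquad c_e=\int_{d/D}^1Q_e(z)\,dz .
\]
For $0<a<a'\le1$, the \emph{quantile bid on $S$ with range $[a,a']$} draws $z\in[a,a']$ with density $1/(z\ln(a'/a))$. It bids $Q_e(z)$ on each $e\in S$ and zero elsewhere. Given $z$, each $e\in S$ is won with probability $z$. Hence
\begin{equation}\label{eq:quantile}
\Pr[e\in W]=\frac{a'-a}{\ln(a'/a)}\quad(e\in S),\qquad
\E\,b(W)=\frac1{\ln(a'/a)}\sum_{e\in S}\int_a^{a'}Q_e(z)\,dz .
\end{equation}

\subsection{Simultaneous Auctions Parametrized by $\sm$}

\begin{lemma}\label{lem:top}
If $f$ has a certificate on $S$, then $f(S)\le\rho\,c(S)+\frac{\rho-1}{d}\,u$.
\end{lemma}

\begin{proof}
Let $\ell=\ln(D/d)$, and use the quantile bid on $S$ with range $[d/D,1]$. By \eqref{eq:quantile}, each item is lost with probability $1-1/(D\ell)$, and the expected payment is $c(S)/\ell$. The certificate gives
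\[
u\ge f(S)-Df(S)\Big(1-\frac1{D\ell}\Big)-\frac{c(S)}\ell=\frac{(1-d\ell)f(S)-c(S)}{\ell}.
\]
Rearrange, using $1-d\ell=1/\rho$ and $\rho\ell=(\rho-1)/d$.
\end{proof}

In particular $f(S)\le\rho(u+r(S))$. Together with Lemmas~\ref{lem:smwcert} and~\ref{lem:reduce}, this proves Theorem~\ref{thm:sia}(b).

\subsection{Simultaneous Auctions Parametrized by $\sa$}

We first prove the bound $4d+2$, which removes the dependence on $m$.

\begin{lemma}\label{lem:copies}
If $f\in\sa\text{-}d$, then $f(S)\le2u+(4d+2)\,r(S)$ for every $S$.
\end{lemma}

\begin{proof}
Let $p^1=p$, and let $p^2,\dots,p^{2D}$ be independent copies of $p$. Bid $\max_{i\ge2}p^i_e$ on each $e\in S$. The expected payment is at most $(2d+1)r(S)$.

Let $P_i$ be the set of items of $S$ on which $p^i$ is the largest of the $2D$ vectors. Almost surely these sets partition $S$, and $W=S\setminus P_1$. By symmetry and Lemma~\ref{lem:sawcert},
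\[
\E f(W)=\frac1{2D}\,\E\sum_if(S\setminus P_i)\ge\frac{f(S)}2 .\qedhere
\]
\end{proof}

To reach $\rho$, we use two resources that Lemma~\ref{lem:top} leaves unspent. That lemma does not charge the lower parts $w_e$ of the prices, and its coefficient of $u$ is only about $2$. We show that these resources pay for discarding all but $2D$ items.

\begin{proposition}\label{prop:exact}
If $d\ge3$ and $f\in\sa\text{-}d$, then $f(S)\le\rho\,(u+r(S))$ for every $S$.
\end{proposition}

\begin{proof}
It suffices to treat a set $S$ that maximizes $f(S)-\rho\,r(S)$. If $|S|\le2D$, Lemmas~\ref{lem:sawcert} and~\ref{lem:top} apply, so assume $|S|>2D$. Let $H$ consist of the $d+2$ items of $S$ with the largest $r_e$. Let $\tau=\min_{e\in H}r_e$ and $Y=S\setminus H$.

\medskip\noindent\emph{Step 1: a lower bound on the value of each subset.}
Let $W\subseteq S$, and take $U$ from \eqref{eq:split}. By the maximality of $S$,
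\begin{equation}\label{eq:fallback}
f(W)\ge f(S)-f\big(S\setminus(W\setminus U)\big)\ge\rho\,r(W\setminus U)\ge\rho\Big(\sum_{e\in W}\min\{r_e,\tau\}-d\tau\Big).
\end{equation}

\medskip\noindent\emph{Step 2: the items of $Y$ are cheap.}
Let $\sigma=4/(2d+3)$, and use the quantile bid on $S$ with range $[e^{-\sigma}d/D,\ d/D]$. Its expected payment is at most $w(S)/\sigma$. From $x\coth x\le1+x^2/3$ we get
\[
\frac{\sigma}{1-e^{-\sigma}}\le1+\frac\sigma2+\frac{\sigma^2}{12}=1+\frac2{2d+3}+\frac4{3(2d+3)^2}\le1+\frac1{d+1}.
\]
So by \eqref{eq:quantile}, each item of $S$ is won with probability $\frac dD\cdot\frac{1-e^{-\sigma}}\sigma\ge\frac d{d+2}$. Also $\sum_{e\in S}\min\{r_e,\tau\}=(d+2)\tau+r(Y)$. When we take expectations in \eqref{eq:fallback}, the terms in $\tau$ cancel, and we obtain
\begin{equation}\label{eq:tail}
\rho\,\frac d{d+2}\,r(Y)\le u+\frac{2d+3}4\,w(S).
\end{equation}

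\medskip\noindent\emph{Step 3: splitting off $Y$.}
By \eqref{eq:split}, $f(S)\le f(Y)+f(H\cup U)$ for some $U\subseteq Y$ with $|U|\le d$. Since $|H\cup U|\le2D$, Lemmas~\ref{lem:sawcert} and~\ref{lem:top} bound $f(H\cup U)$. Lemma~\ref{lem:copies} and \eqref{eq:tail} bound $f(Y)$. With $A=(4d+2)(d+2)/d$, the result is
\[
f(S)\le\Big(\frac{\rho-1}d+2+\frac A\rho\Big)u+\rho\,c(S)+\frac{(2d+3)A}{4\rho}\,w(S).
\]

\medskip\noindent\emph{Step 4: the coefficients.}
It remains to check that the coefficients of $u$ and $w(S)$ are at most $\rho$. These two conditions read
\[
\rho\big((d-1)\rho-2d+1\big)\ge(4d+2)(d+2)
\qquad\text{and}\qquad
\rho^2\ge\frac{(2d+1)(d+2)(2d+3)}{2d}.
\]
For $d=3$, \eqref{eq:rho} gives $\rho\ge7.3$. The conditions follow from $7.3\cdot9.6=70.08\ge70$ and $7.3^2=53.29\ge52.5$. For $d\ge4$ we use $\rho\ge2d+1$. The conditions then follow from $2d^2-5d-4\ge0$ and $2d^2-5d-6\ge0$, respectively.
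\end{proof}

Lemma~\ref{lem:copies}, Proposition~\ref{prop:exact} and Lemma~\ref{lem:reduce} prove Theorem~\ref{thm:sia}(a).

\subsection{A Matching Lower Bound}

We build a random set that contains about a $1/D$ fraction of the items and meets every desired bundle. This set is itself a disjoint union of desired bundles, whose buyers pay their full value. We use Baranyai's theorem \cite{Baranyai}: the $k$-subsets of a set of size $Dk$ can be divided into classes, each of which is a partition of that set.

\begin{proof}[Proof of Theorem~\ref{thm:sia}(c)]
\emph{Items.}
Let $k$ be large, and let $\Omega$ be a set of size $N=Dk+1$. The items are the pairs $(E,x)$ with $x\in E\subseteq\Omega$ and $|E|=k+1$. For $\omega\in\Omega$, let $Z_\omega$ be the set of items $(E,x)$ with $\omega\in E$. By symmetry, $|Z_\omega|=m(k+1)/N$.

A \emph{flower with center $\omega$} is a set of $D$ items of $Z_\omega$ whose sets $E\setminus\{\omega\}$ partition $\Omega\setminus\{\omega\}$. For each $\omega'\ne\omega$, such a flower has exactly one item in $Z_{\omega'}$. Each of its items plays this role for exactly $k$ points $\omega'$.

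By Baranyai's theorem, a collection of items in which every $(k+1)$-set containing $\omega$ occurs exactly once, and no other set occurs, splits into flowers with center $\omega$. The set $Z_\omega$ is a disjoint union of $k+1$ such collections, so it has a partition $\mathcal P_\omega$ into flowers with center $\omega$. The items with $x=\omega$ also form such a collection, so $X$ has a partition $\mathcal O$ into flowers.

\medskip\noindent\emph{Prices.}
On $[0,1/D]$, the function
\[
G_k(x)=\frac{dx}{1-x+(1/D-x)/k}
\]
increases from $0$ to $1$. Draw a number with distribution function $G_k$, and round it up to a multiple $t$ of $1/(Dk)$. Then $0<t\le1/D$, and $G(x):=\Pr[t\le x]\le G_k(x)$ on $[0,1/D]$. It follows that
\begin{equation}\label{eq:G}
G(x)\big[k(1-x)^++(1/D-x)^+\big]\le kdx\qquad\text{for all }x\ge0,
\end{equation}
where for $x>1/D$ we use $1-x\le dx$.

\medskip\noindent\emph{Bidders.}
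Each flower of $\mathcal O$ has a single-minded bidder of value $1$, so the optimal welfare is at least $m/D$. For each $\omega$, each possible value of $t$, and each $F\in\mathcal P_\omega$, there are two \emph{twins}, both single-minded on $F$ with value $Dt\le1$. Ties are broken by a fixed order of the bidders.

Draw a state $(\omega,t)$, with $\omega$ uniform and independent of $t$. The twins of this state bid $t$ on each item of their flower. All other bids are zero. One twin of each pair wins her flower and pays her value. No other bidder receives her whole flower, because every flower meets $Z_\omega$. So all utilities are zero. Moreover, every bidder faces a highest competing bid of $t$ on $Z_\omega$ and of zero elsewhere.

\medskip\noindent\emph{Equilibrium.}
Suppose that a bidder with flower $F$ and center $\omega_0$ switches to a fixed bid $b$. If $\omega\ne\omega_0$ and $F\cap Z_\omega=\{e\}$, her utility is at most
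\[
(1-b_e)^+\,\mathbf 1[t\le b_e]-b(F\setminus\{e\}).
\]
If $\omega=\omega_0$, her utility is at most
\begin{equation}\label{eq:center}
(1-b(F))^+\,\mathbf 1\big[t\le\min_{e\in F}b_e\big]\le\sum_{e\in F}(1/D-b_e)^+\,\mathbf 1[t\le b_e].
\end{equation}
So her expected utility is at most
\[
\frac1N\sum_{e\in F}\Big(G(b_e)\big[k(1-b_e)^++(1/D-b_e)^+\big]-kd\,b_e\Big),
\]
which is at most zero by \eqref{eq:G}. Hence we have a coarse correlated equilibrium.

It is also a correlated equilibrium. A bidder who is told to bid $t>0$ faces her twin's bid $t$ on all her items, so she cannot gain. A bidder who is told to bid zero can rule out at most one state. That state has $\omega=\omega_0$, where the bound \eqref{eq:center} is nonnegative, so dropping it keeps the total at most zero.

\medskip\noindent\emph{Welfare.}
The expected welfare is $\frac{k+1}N\,m\,\E t$. As $k\to\infty$, we have $\frac{k+1}N\to\frac1D$ and
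\[
\E t\to\int_0^{1/D}\Big(1-\frac{d\cdot x}{1-x}\Big)\,\mathrm{d}x=1-d\ln\frac Dd=\frac1{\rho_d}.
\]
The PoA is therefore at least $\rho_d$.
\end{proof}

\subsection{Single-bid Auction}\label{sec:single}

We fix a priority order for equal bids. We also fix, for each bidder, a rule that selects a utility-maximizing bundle from her bid and the set of unsold items.

The proof of \cite[Lemma 3.4]{FFMR}, on which \cite{CTZ} relies, assumes that a bidder who changes her bid to $t$ can buy every item whose price was below $t$ before the change. This can fail when she lowers her bid. The items that she used to buy are then offered to other bidders, and may cause them to buy quite different bundles.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The items are $x_1,\dots,x_s$, an item $y$, and disjoint sets $B_1,\dots,B_s$ of size $s$. Thus $m=s^2+s+1$. The bidders, in priority order, are as follows.
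\begin{itemize}
\item Bidder $i\in[s]$ is additive. She has value $2$ for $x_i$ and value $1/2$ for each item of $B_i$.
\item The \emph{enforcer} has the XOS valuation
\[
\max\Big\{(s+1)\mathbf 1[y\in S],\ \max_i\big((s+1)\mathbf 1[x_i\in S]+|S\cap B_i|\big)\Big\}.
\]
\item The \emph{rival} has value $1$ for $y$ and no value for other items.
\end{itemize}
Every bidder selects a largest utility-maximizing bundle.

Let everyone bid $1$. Bidder $i$ buys $x_i$ and has utility $1$. The enforcer buys $y$ and has utility $s$. The rival buys nothing. The welfare is $3s+1$, while the optimum exceeds $s^2/2$.

At a price of $1$ or more, no bidder could exceed her present utility even if all items were available. So raising a bid does not help. A bidder who lowers her bid is visited last.
\begin{itemize}
\item If she is bidder $i$, the enforcer finds $x_i$ unsold and buys $\{x_i\}\cup B_i$. Nothing of value to bidder $i$ remains.
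\item If she is the enforcer, the rival buys $y$. The remaining items are worth $s$ to her.
\item If she is the rival, $y$ is already sold.
\end{itemize}
So the profile is a pure Nash equilibrium.
\end{proof}

The ties in this example are not essential. Raise the enforcer's values for the items of the $B_i$, and the rival's value, by a small $\eta$. Then separate the bids, in priority order, by much less than $\eta$. The purchases above become unique optima, and no bidder can gain more than $O(s\eta)$. A smoothness bound would also cover such approximate equilibria.

Thinning helps because the run of the auction without a given bidder actually takes place with probability $1/2$. The prices in that run can therefore be charged to the revenue.

\begin{proof}[Proof of Theorem~\ref{thm:thinned}]
\emph{Upper bounds.}
Fix an equilibrium, with expected utilities $u_i$ and expected prices $\bar p_e$. Fix a bidder $i$ and a set $S$ with $V=f_i(S)>0$. Choose $f\le f_i$ in $\sa\text{-}d$, or in $\sm\text{-}d$, with $f(S)=V$.

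Let $p_e$ be the price of $e$ in the run where $i$ is excluded, with $p_e=0$ if $e$ is unsold. Then $\E p_e\le2\bar p_e$. For $t>0$ put
\[
A(t)=\{e\in S:p_e<t\},\qquad\Psi(t)=\max_{T\subseteq A(t)}\big(f(T)-t|T|\big).
\]
If $i$ bids $t$ and is not excluded, the bidders before her act as in the run without her. So all of $A(t)$ is available to her, and $\E\Psi(t)\le2u_i$.

Let $\beta\ge2$, $J=\lceil\log_\beta m\rceil$ and $t_j=\beta^{-j}V/(8D)$. Put $\gamma=\beta$ for $\sa\text{-}d$, and $\gamma=D\beta$ for $\sm\text{-}d$. We claim that, for every realization of $p$,
\begin{equation}\label{eq:bands}
V\le2\sum_{j=0}^J\Psi(t_j)+(8D+2\gamma)\,p(S).
\end{equation}
This is clear if $p_e\ge t_0$ for some $e\in S$. Otherwise $A(t_0)=S$. Let $Z_j=A(t_j)\setminus A(t_{j+1})$, so that $t_j|Z_j|\le\beta\,p(Z_j)$. In both cases, Lemma~\ref{lem:witness} gives
\[
f\big(Z_j\mid A(t_{j+1})\big)\le\Psi(t_j)+\gamma\,p(Z_j)+d\,t_j .
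\]
Also $f(A(t_J))\le\Psi(t_J)+V/8$ and $\sum_jd\,t_j\le V/4$. Adding these bounds over $0\le j<J$ yields \eqref{eq:bands}.

Taking expectations, $V\le4(J+1)u_i+(16D+4\gamma)\,\bar p(S)$. Summing over an optimal allocation shows that the PoA is $O(J+D+\gamma)$. For $\sa\text{-}d$, take $\beta=2+\sqrt{\log m}$. For $\sm\text{-}d$, take $\beta=2+\sqrt{(\log m)/D}$.

\medskip\noindent\emph{Lower bounds.}
Let $J$ and $2\beta$ be positive integers. For $0\le j<J$, create $(2\beta)^j$ bundles of \emph{level} $j$. All bundles are disjoint and have size $D$. The \emph{main} bidder has value $(2\beta)^{-j}$ for each complete bundle of level $j$, and adds these values. Her valuation is in $\sm\text{-}d$, and the optimal welfare is at least $J$.

Let $a_j=(2\beta)^{-j}/D$. In each bundle of level $j$, one item has $K$ \emph{guards}, who want only that item and have value $h=2a_j/\beta$ for it. The guards contribute at most $2J/(D\beta)$ to the welfare.

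Consider any equilibrium and any guarded item. One of its guards has expected utility at most $h/K$. Let $\theta$ be the probability that, in the run without her, the item is not sold at a price of at least $h/2$. By bidding $h/2$ she would earn at least $\theta h/4$, so $\theta\le4/K$. Her presence can prevent such a sale only if she buys the item earlier herself, at a price of at least $h/2$.

So with probability at least $1-4m/K$, every guarded item of every level $j$ is sold at a price of at least $a_j/\beta$. In that event, the main bidder completes a bundle of level $j$ only if her bid lies in $[a_j/\beta,\,a_j]$. For $\beta\ge1$ these intervals are disjoint, so her value is at most $1$. For large $K$, the equilibrium therefore loses a factor $\Omega(\min\{J,D\beta\})$. The instance has at most $D(2\beta)^J$ items, and we may pad it with worthless ones. We use three choices of parameters.
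\begin{itemize}
\item Take $J=1$ and $\beta=1/2$. The interval is empty, so the welfare is at most $4/D+o(1)$ as $K\to\infty$. This gives $\Omega(D)$ with single-minded bidders on $D$ items.
\item Take bundles of size one and $\beta=J$. This gives $\Omega(\log m/\log\log m)$ with additive bidders, and completes the case of $\sa\text{-}d$.
\item For $\sm\text{-}d$, the first choice suffices if $\log m=O(D)$. Otherwise take $\beta=\lceil(\log m)/D\rceil$ and $J=\lfloor\log(m/D)/\log(2\beta)\rfloor$.
\end{itemize}
The only deviations used are the bids $h/2$. So the lower bounds persist when bids are restricted to a finite grid containing these values, in which case equilibria exist.
\end{proof}

\section{Remarks}

\subsection{Comparing the Hierarchies}

The classes $\sm\text{-}d$ and $\sa\text{-}d$ are incomparable \cite{CTZ}, and at $d=0$ they have different PoA in SIA. For $d\ge3$ the difference disappears: both classes, like $\mph\text{-}(d+1)$, are exactly as inefficient as single-minded bidders with $d+1$ items. The same is true for supermodular degree $d\ge1$, since that class contains these single-minded valuations and lies in $\sm\text{-}d$.

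The thinned Single-bid Auction does separate the two widths. At $d=\Theta(\log m/\log\log m)$, the loss is of order $d$ for superadditive width, and of order $\log m/\log\log\log m$ for supermodular width.

\subsection{Open Problems}

The following cases are not settled here.
\begin{itemize}
\item For $\max(\sa\text{-}1)$ and $\max(\sa\text{-}2)$, we only place the PoA of SIA in $[3.25,\,6]$ and $[5.28,\,10]$. Does it equal $\rho_d$? The inequalities in Step~4 of Proposition~\ref{prop:exact} fail for these two values of $d$.
\item Our lower bound for SIA uses correlation between bidders. Is the PoA of mixed Nash equilibria smaller than $\rho_d$?
\item For $d\ge1$, the best ratio for welfare maximization over $\sm\text{-}d$ lies between $1/(d+2)$ and $1-e^{-1/(d+1)}$. Can the upper value be attained?
\item Lemma~\ref{lem:smwcert} lets us bypass the question in \cite{CTZ} of whether $\sm\text{-}d\subseteq\mph\text{-}(d+1)$, but it does not answer it.
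\end{itemize}

\end{document}
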